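\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\pmax}{p_{\max}}
\DeclareMathOperator{\Par}{Par}

\title{Computing Pareto Sets over Tree Decompositions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"onen, R\"oglin, and Stuck (ESA 2025) showed that all Pareto-optimal $s$-$t$ cuts of a graph with $n$ vertices and $d$ objectives can be computed in time $\bigO(nw\cdot 2^w\cdot \pmax^2\log^{\max\{d-2,1\}}(\pmax^2))$. Here $w$ is the width of a given nice tree decomposition and $\pmax$ is the largest size of the Pareto set of a subproblem. Their proof analyzes each node type separately and uses an additional exchange lemma.

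We derive the theorem from one identity for cut costs, which holds at every node of every rooted tree decomposition and is checked on a single edge. The identity shows both that one common recurrence is correct at all nodes and that each candidate solution can be evaluated in constant time. Since node types play no role, the factor $w$ in the running time can be removed as well. The same reasoning gives their results on multiobjective spanning trees and the multiobjective TSP.
\end{abstract}

\section{Introduction}

Many optimization problems have several objectives that conflict with each other. For example, when buildings on a map are merged into larger shapes, both the area and the perimeter of the shapes should be small~\cite{RDHRH21}. In this situation one asks for the \emph{Pareto set}, which consists of the solutions that cannot be improved in one objective without a loss in another.

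The Pareto set can be exponentially large, so running times are commonly expressed in terms of its size. For dynamic programs, such as the knapsack algorithm of Nemhauser and Ullmann~\cite{NU69}, the Pareto sets of the subproblems enter the bound too. K\"onen, R\"oglin, and Stuck~\cite{KRS25} proved bounds of this kind for dynamic programming over tree decompositions. Their main theorem concerns the multiobjective $s$-$t$ cut problem, which contains the map problem above as a special case.

Their proof has one lemma each for introduce, forget, and join nodes, and an exchange lemma. Three of these four lemmas require a calculation of their own, in which the vertices are split into six or more classes and the cost of a cut is expanded over pairs of classes. In this paper we show that neither the case distinction nor these expansions are needed.

\subsection{Our Results}

We give a new proof of the theorem on $s$-$t$ cuts (Theorem~\ref{thm:cut}), with the same subproblems and hence the same parameter $\pmax$. Costs may be arbitrary real vectors, and all Pareto-optimal cuts are listed, including those of equal cost.

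The proof rests on one observation (Lemma~\ref{lem:identity}). Once the part of a solution inside a bag is fixed, its cost is a constant plus the costs of its pieces at the children. It follows that an optimal solution has optimal pieces, and that its cost can be computed from theirs. So the algorithm does the same at every node: it combines the stored pieces and discards the dominated results. As in~\cite{KRS25}, the discarding is done by the algorithm of Kung, Luccio, and Preparata~\cite{KLP75}. We use no other algorithm as a black box.

Because the recurrence ignores node types, it also runs on a decomposition with only $2n$ nodes, which saves a factor $w$ (Corollary~\ref{cor:faster}). In Appendix~\ref{apx:mst-tsp} we treat the spanning tree and TSP theorems of~\cite{KRS25} together by the same reasoning.

\subsection{Related Work}

The closest work is~\cite{KRS25}. We compute the same tables, and our contribution is the shorter argument. The special case of Lemma~\ref{lem:identity} for join nodes occurs in their analysis of these nodes. The replacement step in Lemma~\ref{lem:correct} is the usual principle of optimality and corresponds to their exchange lemma. Their implementation also skips certain introduce nodes, in the spirit of Corollary~\ref{cor:faster}.

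Pareto sets were computed along tree-like structures earlier in the literature on graphical models. Roll\'on and Larrosa~\cite{RL06} extended bucket elimination to several objectives, Bistarelli et al.~\cite{BGLR08} gave a semiring formulation of multiobjective optimization, and Dubus, Gonzales, and Perny~\cite{DGP09} worked with junction trees. These methods offer a second route to Theorem~\ref{thm:cut}. On that route one distributes the edges among the bags, establishes the algebraic laws for sets of nondominated vectors, accounts for solutions of equal cost, and identifies the resulting messages with the subproblems that define $\pmax$. Our proof does not need these steps, because every table entry is an actual cut with its actual cost.

The idea of expressing a function through its values on small sets, with all other variables at a default value, goes back to Fishburn's decomposition of additive utilities~\cite{F67}; see also~\cite{BB05}. Lemma~\ref{lem:identity} is an identity of this kind, where the default is the side of $t$. Finally, the task of combining two Pareto sets has been studied on its own, recently by Gokaj, Marianczuk, and Truschel~\cite{GMT26}.

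\section{Preliminaries}

The number $d$ of objectives is constant, and we put $\lambda:=\max\{d-2,1\}$. Arithmetic operations and comparisons take unit time, and $\log N$ stands for $\max\{1,\log_2 N\}$.

Every solution has a cost vector in $\RR^d$. A solution \emph{dominates} another if its cost vector is different and is not larger in any coordinate. For a finite set $\AAA$ of solutions, the \emph{Pareto set} $\Par(\AAA)$ consists of the members of $\AAA$ that no member of $\AAA$ dominates. Dominance is a strict partial order, so every other member is dominated by one in $\Par(\AAA)$. Therefore
\begin{equation}\label{eq:sandwich}
\Par(\AAA)\subseteq \CC\subseteq \AAA \quad\Longrightarrow\quad \Par(\CC)=\Par(\AAA).
\end{equation}

\begin{theorem}[Kung, Luccio, and Preparata~\cite{KLP75}]\label{thm:klp}
Given $N$ solutions with their cost vectors, their Pareto set can be computed in time $\bigO(N\log^{\lambda}N)$.
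\end{theorem}

This result is often stated for vectors that differ in every coordinate. To reduce to that case, group equal vectors by sorting, and replace the $i$-th coordinate of each remaining vector $a$ by the lexicographic rank of $(a_i,a)$. This preserves dominance. Each group is then kept or discarded as a whole.

\subsection{Treewidth}

\begin{definition}
A \emph{tree decomposition} of a graph $G=(V,E)$ is a tree with a \emph{bag} $X_x\subseteq V$ at each node $x$, such that the two ends of every edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one.
\end{definition}

Our decompositions are rooted and have width $w\ge1$. Let $V_x$ be the union of the bags in the subtree of $x$. For a child $y$ of $x$, let $W_y:=V_y\setminus X_x$. A vertex that occurs both inside and outside the subtree of $y$ lies in $X_x\cap X_y$. This gives the following standard facts.
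\begin{itemize}
\item[(T)] We have $V_y\cap X_x=X_y\cap X_x$. The set $V_x$ is the disjoint union of $X_x$ and the sets $W_y$ of its children. All neighbors of a vertex in $W_y$ lie in $V_y$.
\end{itemize}

A decomposition is \emph{nice} if the root and the leaves have empty bags and every inner node either has one child, relative to whose bag it \emph{introduces} or \emph{forgets} one vertex, or \emph{joins} two children that have the same bag as itself. As in~\cite{KRS25}, a given nice decomposition is understood to have $\bigO(nw)$ nodes, where $n=|V|$ (see~\cite{CFK15}). For cuts we only use the following consequence of niceness.
\begin{itemize}
\item[(N)] The root bag is empty, every node $x$ has at most two children, and $|X_y\setminus X_x|\le1$ for each child $y$.
\end{itemize}

\section{Multiobjective $s$-$t$ cut problem}

An instance consists of a graph $G'=(V\cup\{s,t\},E')$ and costs $c\colon E'\to\RR^d$. We write $c(uv)$ for the cost of the edge $\{u,v\}$, or zero if there is no such edge. A \emph{cut} is a set $p\subseteq V$. Its cost $f(p)$ is the total cost of the edges with exactly one end in $p\cup\{s\}$.

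Fix a rooted tree decomposition of $G:=G'[V]$. For each node $x$ and each $S\subseteq X_x$, the subproblem of~\cite{KRS25} and its Pareto set are
\[
\AAA_x^S:=\{p\subseteq V_x \mid p\cap X_x=S\}
\qquad\text{and}\qquad
\PP_x^S:=\Par(\AAA_x^S).
\]
Let $\pmax:=\max_{x,S}|\PP_x^S|$ and $\PP_x:=\bigcup_{S}\PP_x^S$. At a root $r$ with empty bag, $\PP_r$ is the Pareto set of the whole instance.

\begin{theorem}[K\"onen, R\"oglin, and Stuck~\cite{KRS25}]\label{thm:cut}
Given a nice tree decomposition of $G$ of width $w$, all Pareto-optimal $s$-$t$ cuts can be computed in time $\bigO(nw\cdot2^w\cdot\pmax^2\log^{\lambda}(\pmax^2))$.
\end{theorem}

We first describe the algorithm. The \emph{piece} of a cut $p\in\AAA_x^S$ at a child $y$ of $x$ is $p_y:=p\cap V_y$. By (T), we have $p=S\cup\bigcup_y p_y$, and the pieces can be chosen independently of each other, subject only to
\begin{equation}\label{eq:fit}
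p_y\cap X_x=S\cap X_y .
\end{equation}
Call $p$ a \emph{candidate} if $p_y\in\PP_y$ for every child $y$. (At a leaf, the only candidate is $S$.) The algorithm visits the nodes from the bottom up. For each $x$ and $S$ it lists the candidates in $\AAA_x^S$ and keeps their Pareto set.

The following identity is the basis of both its correctness and its running time.

\begin{lemma}\label{lem:identity}
Every $p\in\AAA_x^S$ satisfies
\begin{equation}\label{eq:identity}
f(p)=f(S)+\sum_{y\text{ child of }x}\bigl(f(p_y)-f(S\cap V_y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are linear in $c$, so we may assume that only one edge $e$ has nonzero cost. The sets $p_y$ and $S\cap V_y$ differ only inside $W_y$, so the summand for $y$ vanishes unless $e$ has an end in $W_y$. If $e$ has an end in no $W_y$, then also $f(p)=f(S)$, and we are done. If $e$ has an end in $W_y$, then both of its ends lie in $V_y\cup\{s,t\}$ by (T). Hence the other summands vanish, and the summand for $y$ equals $f(p)-f(S)$.
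\end{proof}

\begin{lemma}\label{lem:correct}
The Pareto set of the candidates in $\AAA_x^S$ is $\PP_x^S$.
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, it suffices to show that every $p\in\PP_x^S$ is a candidate. Otherwise some piece $p_y$ is dominated by a cut $q\subseteq V_y$ with $q\cap X_y=p_y\cap X_y$. Then $q$ also satisfies \eqref{eq:fit}, so we can replace the piece $p_y$ by $q$. By \eqref{eq:identity}, this changes the cost by $f(q)-f(p_y)$. The result lies in $\AAA_x^S$ and dominates $p$, a contradiction.
\end{proof}

Apart from the costs of the pieces, the right side of \eqref{eq:identity} only involves subsets of the bag $X_x$. We tabulate their costs in advance.

\begin{lemma}\label{lem:table}
After $\bigO(nw)$ preprocessing time, the values $f(S)$ for all subsets $S$ of a given bag can be computed in time $\bigO(2^w)$.
\end{lemma}

\begin{proof}
A graph of treewidth at most $w$ is $w$-degenerate, so we can store each edge of $G$ at one of its ends, with at most $w$ edges per vertex. One pass over the edges of $G'$ gives $f(\emptyset)$ and all differences $f(\{v\})-f(\emptyset)$. Given a bag, we look up $c(uv)$ for all its pairs in time $\bigO(w^3)\subseteq\bigO(2^w)$. Each set $S$ with two distinct elements $u,v$ then takes constant time, using
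\[
f(S)=f(S\setminus\{u\})+f(S\setminus\{v\})-f(S\setminus\{u,v\})-2c(uv).
\]
Indeed, the edge $\{u,v\}$ contributes zero to both sides, and every other edge avoids $u$ or $v$ and so contributes equally to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The algorithm is correct by Lemma~\ref{lem:correct} and induction. We show that it takes time $\bigO(m\cdot2^w\cdot\pmax^2\log^\lambda(\pmax^2))$ on any decomposition with $m$ nodes that satisfies (N). The theorem is the case $m=\bigO(nw)$. Note that (N) implies $m\ge n$, so this bound covers the preprocessing.

We store a cut in $\PP_x^S$ as its cost, the set $S$, and pointers to its pieces. Subsets of a bag are encoded as bit vectors, which serve as array indices. The index of $S\cap X_y$ at a child $y$ is a sum over the elements of $S$, so it can be tabulated along with $f(S)$ in constant time per set.

Fix $x$ and $S$. Condition \eqref{eq:fit} prescribes $p_y\cap X_y$ except on $X_y\setminus X_x$, which has at most one vertex. So each piece of a candidate is drawn from at most two lists $\PP_y^{S'}$, and there are at most $(2\pmax)^2$ candidates. By Lemmas~\ref{lem:identity} and~\ref{lem:table}, we obtain the cost of each in constant time. Theorem~\ref{thm:klp} then yields $\PP_x^S$ in time $\bigO(\pmax^2\log^\lambda(\pmax^2))$. There are at most $m2^{w+1}$ pairs $(x,S)$.

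Finally, each of the at most $\pmax$ cuts at the root is the union of the sets $S$ reached through its pointers, and can be written out in time $\bigO(mw)$.
\end{proof}

This completes the proof. Since it only uses (N), we can shrink the decomposition before running the algorithm.

\begin{corollary}\label{cor:faster}
The bound in Theorem~\ref{thm:cut} can be improved to $\bigO(n\cdot2^w\cdot\pmax^2\log^{\lambda}(\pmax^2))$.
\end{corollary}

\begin{proof}
Mark the root and, for each vertex, the topmost node whose bag contains it. The bag of an unmarked node is contained in the bag of its parent. From the bottom up, contract into its parent every unmarked node that currently has at most one child. This takes time $\bigO(nw^2)\subseteq\bigO(n2^w)$. It preserves (N) and the sets $X_x$ and $V_x$ of the remaining nodes, so $\pmax$ does not grow. Apart from the root, at most $n$ of the remaining nodes have fewer than two children. Hence $m\le2n$.
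\end{proof}

The other two algorithmic theorems of~\cite{KRS25} follow from the same reasoning. Their subproblems, which define $\pmax$, and the proof are given in Appendix~\ref{apx:mst-tsp}.

\begin{theorem}[K\"onen, R\"oglin, and Stuck~\cite{KRS25}]\label{thm:mst-tsp}
Given a graph $G=(V,E)$, costs $c\colon E\to\RR^d$, and a nice tree decomposition of width $w$, all Pareto-optimal spanning trees, and likewise all Pareto-optimal tours, can be computed in time $\bigO\bigl(n(2w)^{\bigO(w)}\cdot\pmax^2\log^\lambda((2w)^{\bigO(w)}\cdot\pmax^2)\bigr)$.
\end{theorem}

\section{Conclusions}

We derived the treewidth algorithm for Pareto-optimal $s$-$t$ cuts from a single identity and removed a factor $w$ from its running time. The proof of Lemma~\ref{lem:identity} only uses that the cost is a sum of terms, each of which depends on the vertices of one bag. The algorithm therefore applies to every objective of this form, such as directed cuts or hypergraph cuts, once its values on the subsets of the bags are known. As in~\cite{KRS25}, the running time depends on the Pareto sets of all subproblems and not only on the size of the output.

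\appendix

\section{Multiobjective MST and TSP}\label{apx:mst-tsp}

This appendix is not needed for Theorem~\ref{thm:cut}. Assume $n\ge3$. For a node $x$ of the nice decomposition, let $F_x:=V_x\setminus X_x$, and let $E_x$ be the set of edges with an end in $F_x$. By (T), these edges have both ends in $V_x$. Let $B_x$ be the union of the bags of $x$ and its children, so $|B_x|\le w+1$. The set $E_x$ is the disjoint union of the sets $E_y$ of the children and a set $N_x$ of at most $w$ edges inside $B_x$, namely those that connect a vertex forgotten at $x$ to $X_x$.

We view a set $P\subseteq E_x$ as a graph on $V_x$, and define \emph{partial solutions} at $x$ and their \emph{types} as follows.
\begin{itemize}
\item \textbf{Spanning trees.} $P$ is a forest in which every component meets $X_x$ or spans $V$. Its type is the partition of $X_x$ into components.
\item \textbf{Tours.} $P$ is a Hamiltonian cycle of $G$, or a disjoint union of paths (possibly single vertices) whose ends lie in $X_x$. Its type consists of the degrees of the vertices in $X_x$ and the pairs of ends of the paths that have an edge.
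\end{itemize}
There are $(2w)^{\bigO(w)}$ types per node, and the partial solutions at the root are exactly the spanning trees or the tours. A subproblem consists of the partial solutions of one type at one node, and $\pmax$ is the largest size of the Pareto set of a subproblem. These are the standard states (cf.~\cite{CFK15}), and they are among the subproblems of~\cite{KRS25}. The condition on the components of a forest is enforced there by the rule for forget nodes.

\begin{lemma}\label{lem:types}
For both problems, the following hold at every node $x$.
\begin{itemize}
\item[(a)] If $P$ is a partial solution at $x$, then $P\cap E_y$ is a partial solution at each child $y$.
\item[(b)] Let $P=R\cup\bigcup_yP_y$, where $R\subseteq N_x$ and each $P_y$ is a partial solution at the child $y$. Then $R$ and the types of the $P_y$ determine whether $P$ is a partial solution and, if so, its type. Both can be computed in time polynomial in $w$.
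\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $F_y$ is disjoint from $X_x$, and all edges at its vertices lie in $E_y$. For spanning trees, a component of $P\cap E_y$ that misses $X_y$ is thus a component of $P$ that misses $X_x$, so it spans $V$. For tours, $P\cap E_y$ is a Hamiltonian cycle or a disjoint union of paths, and the vertices of $F_y$ have degree two in it.

(b) We may use the sizes of the sets $F_y$ and $V_x$, which can be precomputed.

\emph{Spanning trees.} If $F_y=V$ for some child $y$, then $X_x=\emptyset$ and $P=P_y$ is a spanning tree. Otherwise every component of each $P_y$ is a tree that contains one block of its partition and meets the rest of $P$ only in this block. Replace each such tree by a path through its block. This affects neither the existence of a cycle nor the connectivity among the vertices of $B_x$, and it turns $P$ into a multigraph $H$ on $B_x$ that we can build from $R$ and the types. Now $P$ is a partial solution if and only if $H$ is a forest and either all its components meet $X_x$, or $H$ is connected and $V_x=V$. The type can be read off from $H$.

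\emph{Tours.} The degrees in $P$ of the vertices in $B_x$ follow from $R$ and the types, and all other vertices of $V_x$ have degree two. Reject $P$ if some degree exceeds two or a vertex in $B_x\setminus X_x$ has degree less than two. Otherwise $P$ is a disjoint union of cycles and of paths that end in $X_x$.

A piece $P_y$ is a Hamiltonian cycle if and only if $F_y\ne\emptyset$ and its type has no pairs. In that case $P=P_y$ by the degree bound. In the remaining case, the edges of $P$ form a subdivision of the multigraph $H$ that consists of $R$ and one edge for each pair in the type of each child. If $H$ has no cycle, then $P$ is a partial solution, and its pairs are the ends of the paths of $H$. If $H$ has a cycle, then $P$ is a partial solution if and only if this cycle contains all edges of $H$, all vertices of $B_x$ have degree two in $P$, and $V_x=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst-tsp}]
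By Lemma~\ref{lem:types}(a), every partial solution at $x$ has the form $P=R\cup\bigcup_yP_y$ considered in part (b). The role of \eqref{eq:identity} is played by $c(P)=c(R)+\sum_yc(P_y)$. By part (b), replacing a piece $P_y$ with another partial solution of the same type gives a partial solution of the same type as $P$. So, as in Lemma~\ref{lem:correct}, if $P$ is Pareto-optimal for its type, then so are its pieces.

At each node we therefore form all unions of a set $R\subseteq N_x$ with one stored solution per child. There are at most $K=(2w)^{\bigO(w)}\pmax^2$ of them. Using part (b), we discard those that are not partial solutions and group the others by type. By \eqref{eq:sandwich}, applying Theorem~\ref{thm:klp} to each group gives the Pareto sets of all subproblems at $x$. This takes time $\bigO(Kw^{\bigO(1)}+K\log^\lambda K)$ at each of the $\bigO(nw)$ nodes. The solutions at the root are recovered through pointers as before.
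\end{proof}

\end{document}
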